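# Beyond reversibility: a necessary and sufficient condition for the fixed point approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Boudec proved that the stationary laws of reversible processes concentrate on the stationary points of their fluid limit. We replace reversibility, for Markov chains in fluid scaling, by a necessary and sufficient condition on the stationary probability flux. For density-dependent chains, the condition is that all but $o(N)$ of the flux is carried by cycles of bounded length. Reversibility is the case in which all of it is carried by cycles of length two. We also remove the assumption that the fluid limit is a semi-flow, find the sharp amount of entropy production that can be allowed, and give a sharp condition under which every fluid trajectory has only stationary limit points.

## 1. Introduction

Let $Y^N$ be processes with stationary laws $\Pi^N$ and fluid limit $\varphi$. The *fixed point approximation* asserts that every limit point of $\Pi^N$ is concentrated on the set $S$ of stationary points of $\varphi$.

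### Previous results

In general, limit points of $\Pi^N$ are only invariant under $\varphi$, and so are concentrated on its Birkhoff centre (Benaïm [2], Benaïm and Le Boudec [3]). Roth and Sandholm [15] and Bianchi, Hachem and Salim [4] extended the Birkhoff centre statement to differential inclusions. This centre may contain limit cycles.

Le Boudec [11, Theorem 2] proved the fixed point approximation when every $Y^N$ is reversible and the limit is a space-continuous semi-flow. This is the best general criterion I know that needs no information on the long-time behaviour of $\varphi$.

For Gibbs, product-form and complex-balanced models, one can instead construct a Lyapunov function from the form of the model [1, 5, 17]. In stochastic thermodynamics, entropy production bounds the speed of the one-time marginals [9, 16], but those bounds say nothing about motion in a stationary state. Its relation to macroscopic motion for smooth density-dependent rates is reviewed in [7].

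### What is new

1. In the full generality of [11], reversibility can be weakened to an entropy bound of optimal order (Theorem 1).
2. For functions of Markov chains in fluid scaling, there is a necessary and sufficient condition on the stationary flux. Cycles of length $o(N)$ suffice (Theorem 2).
3. For density-dependent chains, cycles of bounded length are both necessary and sufficient (Theorem 3).
4. With cycles of length $o(\sqrt N)$, or entropy production $o(N)$, no assumption on the fluid limit is needed. For differential inclusions, the Birkhoff centre is then replaced by the set of equilibria (Theorem 4 and Corollary 6).
5. With cycles of bounded length and stationary masses at least $e^{-O(N)}$, every fluid trajectory has finite energy, and all its limit points are stationary. No regularity of the rates is assumed (Theorem 5 and Corollary 7).

Items 4 and 5 strengthen [11] even for reversible chains. Section 8 shows that the thresholds are optimal.

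Cycle decompositions are classical [10]. Bounded cycles as a substitute for reversibility appear in Mathieu's work on centred random walks [13]. Gabrielli and Valente [8] characterised the translation-invariant walks that decompose into cycles, and Theorem 3 uses a local form of that idea. Section 6 adapts the forward–backward martingale method of Lyons and Zheng [12]; see also [14].

## 2. Setting and results

### 2.1 General processes

Let $(E,d)$ be a Polish metric space. A *semi-flow* is a jointly measurable map $(t,y)\mapsto\varphi_t y$, continuous in $y$, with $\varphi_0=\mathrm{id}$ and $\varphi_{s+t}=\varphi_s\varphi_t$. Put
$$S=\{y:\varphi_ty=y\text{ for all }t\ge0\}.$$

Let $Y^N$ be $E$-valued processes with $Y_0^N\sim\Pi^N$, where $\Pi^N$ is carried by a set $E^N$. The convergence hypothesis of [11] is the following. We understand it along any subsequence, which is how it is used there.

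**(H)** If $y_N\in E^N$ and $y_N\to y$, then for each $t$ the law of $Y_t^N$ given $Y_0^N=y_N$ converges to $\delta_{\varphi_ty}$.

To study a limit point $\Pi$, we pass to a subsequence and assume $\Pi^N\Rightarrow\Pi$. Write $\operatorname{Ent}$ for relative entropy, and set
$$
\Sigma_N(t)=\operatorname{Ent}\big(\operatorname{Law}(Y^N_0,Y^N_t)\mid \operatorname{Law}(Y^N_t,Y^N_0)\big),\qquad
\varepsilon_N(t,\delta)=\mathbb P\big(d(Y^N_t,\varphi_tY^N_0)>\delta\big).
$$

**Theorem 1.** *Assume (H) and $\Pi^N\Rightarrow\Pi$. Suppose that for all $t,\delta>0$ there are numbers $r_N\to\infty$ with $\varepsilon_N(t,\delta)\le e^{-r_N}$ and $\Sigma_N(t)=o(r_N)$. Then $\Pi(S)=1$. Such numbers exist whenever $\sup_N\Sigma_N(t)<\infty$ for each $t$.*

The theorem of [11] is the case $\Sigma_N\equiv0$.

### 2.2 Chains and their flux

In all remaining results, $Y^N=\Phi_N(X^N)$. Here $X^N$ is an irreducible, non-explosive Markov chain on a countable set $\mathcal X_N$, with rates $q^N$ and invariant probability $\pi^N$. The map $\Phi_N:\mathcal X_N\to E$ is arbitrary, so $Y^N$ need not be Markov. We take $E^N=\Phi_N(\mathcal X_N)$. The chain is stationary unless stated otherwise, and we often drop the index $N$.

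For an edge $e=(x,x')$ with $x\ne x'$, define its *flux* and its *size* by
$$Q(e)=\pi(x)q(x,x'),\qquad |e|=d(\Phi x,\Phi x').$$
We always assume $\sum_eQ(e)<\infty$. The usual *fluid scaling* is:

**(FS)** For a constant $C$, all total jump rates are at most $CN$, and all possible jumps satisfy $|e|\le C/N$.

For a walk $\gamma=(x_0,\dots,x_k)$, let $|\gamma|=k$ be its length and $n_\gamma(e)$ the number of times it uses $e$. Put
$$
\operatorname{gap}\gamma=d(\Phi x_0,\Phi x_k),\qquad
\operatorname{var}\gamma=\sum_e n_\gamma(e)|e|,\qquad
\operatorname{diam}\gamma=\max_{i,j}d(\Phi x_i,\Phi x_j).
$$
The following number measures how far the flux is from a superposition of small closed walks:
$$
\Theta_N=\inf\Big\{\sum_\gamma w_\gamma\,(\operatorname{gap}\gamma+\operatorname{var}\gamma\cdot\operatorname{diam}\gamma)\ :\ w_\gamma\ge0,\ \sum_\gamma w_\gamma n_\gamma=Q^N\Big\}.
$$

A *cycle* is a closed walk with no other repeated state. A *packing* is a family of weights $w_c\ge0$ on cycles whose *remainder* $R=Q-\sum_cw_cn_c$ is nonnegative. For a packing, put
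$$\kappa=\sum_cw_c\,|c|\,(\operatorname{diam}c)^2,\qquad \lambda=\sum_eR(e)|e|.$$

We say that the flux is *essentially carried by cycles of length $\ell_N$* if there are packings by cycles of length at most $\ell_N$ with $\sum_eR^N(e)=o(N)$. Under (FS), such packings satisfy
$$
\lambda_N\to0,\qquad \kappa_N\le C^3\ell_N^2/N,\qquad \Theta_N\le(1+C/N)\lambda_N+C^3\ell_N/N. \tag{1}
$$
Indeed, $\operatorname{diam}c\le C\ell_N/N$, $\sum_c w_c|c|\le CN$ and $\sum_c w_c\operatorname{var}c\le C^2$. For the last bound, treat the edges of the remainder as one-step walks.

**Theorem 2.** *Assume (H), (FS) and $\Pi^N\Rightarrow\Pi$. Then*
$$\Pi(S)=1\iff\Theta_N\to0.$$
*In particular, $\Pi(S)=1$ if the flux is essentially carried by cycles of length $o(N)$.*

Call the chains *density-dependent* if the following conditions hold.

- $E\subset\mathbb R^p$ is compact, $\mathcal X_N\subset\mathbb Z^p\cap NE$, and $\Phi_N(x)=x/N$.
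- All jumps lie in a fixed finite set $Z\subset\mathbb Z^p\setminus\{0\}$.
- There are continuous functions $\beta_z\ge0$ on $E$ with $q^N(x,x+z)=N\beta_z(x/N)+o(N)$, uniformly in $x\in\mathcal X_N$ and $z\in Z$. Rates leading out of $\mathcal X_N$ are zero.

Such chains satisfy (FS). Their limiting drift is $F=\sum_z z\beta_z$.

**Theorem 3.** *There is an integer $\ell$, depending only on $Z$, such that for density-dependent chains the following are equivalent.*

- *(a) Every limit point of $\Pi^N$ is concentrated on $\{F=0\}$.*
- *(b) $\Theta_N\to0$.*
- *(c) The flux is essentially carried by cycles of length $o(N)$.*
- *(d) The flux is essentially carried by cycles of length $\ell$.*

### 2.3 Arbitrary fluid limits

The next two theorems assume neither (H) nor (FS). Define the mean noise intensity and the entropy production rate by
$$
a=\sum_eQ(e)|e|^2,\qquad
\sigma=\sum_{\{x,x'\}}\big(Q(x,x')-Q(x',x)\big)\log\frac{Q(x,x')}{Q(x',x)}\in[0,\infty].
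$$
The second sum is over unordered pairs. Reversibility means $\sigma=0$.

**Theorem 4.** *For every packing and every 1-Lipschitz $f:E\to\mathbb R$,*
$$\mathbb E|f(Y_t)-f(Y_0)|\le\sqrt{\kappa t}+\lambda t. \tag{2}$$
*If $(Y_0^N,Y_t^N)\Rightarrow(y_0,y_t)$ and the packings satisfy $\kappa_N\to0$, then*
$$\mathbb E\,d(y_0,y_t)\le t\liminf_N\lambda_N. \tag{3}$$
*There is always a packing by 2-cycles with $\kappa\le a$ and $\lambda\le\sqrt{a\sigma/2}$. Hence, if $a_N\to0$,*
$$\mathbb E\,d(y_0,y_t)\le t\liminf_N\sqrt{a_N\sigma_N/2}. \tag{4}$$

For a path $y:[0,\infty)\to E$, define its energy by
$$\mathcal K(y)=\sup_{0\le t_0<\dots<t_n}\sum_{i=1}^n\frac{d(y_{t_{i-1}},y_{t_i})^2}{t_i-t_{i-1}}.$$
For locally absolutely continuous paths in $\mathbb R^p$, this is $\int_0^\infty|\dot y_t|^2dt$. Put
$$\bar a=\sup_x\sum_{x'}q(x,x')\,d(\Phi x,\Phi x')^2.$$

**Theorem 5.** *Suppose that $Q^N$ is exactly a weighted sum of cycles of length at most $\ell_N$, and that $\ell_N^2\bar a_N\to0$. Start $X^N$ from any law $\nu^N$. Suppose that $Y^N$ converges in finite-dimensional distributions to a process $y$ that is deterministic or has continuous paths. Then*
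$$\mathbb E\,\mathcal K(y)\le\liminf_N\ \ell_N^2\,\bar a_N\operatorname{Ent}(\nu^N\mid\pi^N).$$

**Corollary 6.** *Assume (FS), with $E$ a closed subset of $\mathbb R^p$.*

*(a) Suppose that $\Pi^N\Rightarrow\Pi$, and that every limit in law of the stationary processes almost surely solves a differential inclusion $\dot y\in\mathbf F(y)$. Suppose also that $\sigma_N=o(N)$, or that the flux is essentially carried by cycles of length $o(\sqrt N)$. Then $0\in\mathbf F(y)$ for $\Pi$-almost every $y$.*

*(b) Suppose that $\sum_{x'}q(x,x')(\Phi x'-\Phi x)=F(\Phi x)+O(N^{-1/2})$ uniformly in $x$, with $F$ Lipschitz. Then, for any packings,*
$$\int|F|\,d\Pi^N=O\big(N^{-1/2}+\sqrt{\kappa_N}+\lambda_N\big).$$
*In particular, this integral is $O\big(\sqrt{(1+\sigma_N)/N}\big)$.*

For reversible chains, estimates of type (b) are also available from Chatterjee's method of exchangeable pairs [6].

**Corollary 7.** *Assume (H) and (FS). Suppose that every $Q^N$ is exactly a weighted sum of cycles of length at most $\ell$; for reversible chains, $\ell=2$. Put*
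$$I(y)=\sup_{\delta>0}\limsup_N\Big(-\frac1N\log\Pi^N(B(y,\delta))\Big).$$
*Then $\mathcal K(t\mapsto\varphi_ty)\le\ell^2C^3I(y)$. If $I(y)<\infty$, every limit point of $\varphi_ty$ as $t\to\infty$ is stationary.*

*In particular, if $E$ is compact, $I$ is finite everywhere and $S=\{y^*\}$, then every trajectory converges to $y^*$.*

Le Boudec observes that, for reversible processes, one need not prove that a unique stationary point attracts all trajectories. Corollary 7 shows that this attraction follows from a lower bound on the stationary masses.

## 3. Two lemmas and the proof of Theorem 1

**Lemma 8.** *Assume (H) and $\Pi^N\Rightarrow\Pi$. Then $\varepsilon_N(t,\delta)\to0$, and $(Y_0^N,Y_t^N)\Rightarrow(\xi,\varphi_t\xi)$ with $\xi\sim\Pi$.*

*Proof.* Let $p_N(y)=\mathbb P(d(Y_t^N,\varphi_ty)>\delta\mid Y_0^N=y)$. If $y_N\in E^N$ converges, then $p_N(y_N)\to0$, by (H) and the continuity of $\varphi_t$.

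As in [11], use Skorokhod's representation to realise $\xi_N\sim\Pi^N$ with $\xi_N\to\xi$ almost surely. Bounded convergence gives $\varepsilon_N(t,\delta)=\mathbb Ep_N(\xi_N)\to0$. The second claim follows because $(Y_0^N,\varphi_tY_0^N)\Rightarrow(\xi,\varphi_t\xi)$. ∎

**Lemma 9.** *If, for each $t>0$, $\varphi_ty=y$ holds for $\Pi$-almost every $y$, then $\Pi(S)=1$.*

*Proof.* By Fubini's theorem, for $\Pi$-almost every $y$ the set $T_y=\{t>0:\varphi_ty=y\}$ has full Lebesgue measure. Every positive number is then a sum of two elements of $T_y$. Since $T_y$ is closed under addition, $T_y=(0,\infty)$. ∎

*Proof of Theorem 1.* Fix $t>0$ and a point $y$ with $\rho:=d(y,\varphi_{2t}y)>0$. By continuity, choose $0<\delta<\rho/3$ such that $V=B(\varphi_ty,2\delta)$ satisfies $\varphi_tV\subset B(\varphi_{2t}y,\rho/3)$. Then choose an open neighbourhood $U\subset B(y,\rho/3)$ of $y$ with $\varphi_tU\subset B(\varphi_ty,\delta)$. These choices give
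$$
\alpha:=\mathbb P(Y_0^N\in U,\,Y_t^N\in V)\ge\Pi^N(U)-e^{-r_N},\qquad
\alpha':=\mathbb P(Y_0^N\in V,\,Y_t^N\in U)\le e^{-r_N}.
$$
The data processing inequality, applied to the indicator of $U\times V$, yields
$$\Sigma_N(t)\ge\alpha\log\frac\alpha{\alpha'}+(1-\alpha)\log\frac{1-\alpha}{1-\alpha'}\ge\alpha r_N-\log2.$$
Thus $\Pi^N(U)\to0$, and so $\Pi(U)=0$ because $U$ is open.

Countably many such sets $U$ cover $\{y:\varphi_{2t}y\ne y\}$. Lemma 9 now gives $\Pi(S)=1$. The last assertion of the theorem follows from Lemma 8. ∎

## 4. Proof of Theorem 2

Let $L_t$ be the sum of the sizes of the jumps in $(0,t]$. Under (FS), $L_t$ is stochastically dominated by $C/N$ times a Poisson variable of mean $CNt$. All its moments are therefore bounded in $N$, and
$$\mathbb EL_t^2\le C^4t^2+C^3t/N. \tag{5}$$

For 1-Lipschitz functions $f,g$ with $|g|\le1$, put
$$J_N(g,f)=\sum_{x,x'}Q(x,x')\,g(\Phi x)\big(f(\Phi x')-f(\Phi x)\big).$$
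Along a walk $\gamma$, write $f_i=f(\Phi x_i)$ and $g_i=g(\Phi x_i)$. Then
$$\sum_{i<k}g_i(f_{i+1}-f_i)=g_0(f_k-f_0)+\sum_{i<k}(g_i-g_0)(f_{i+1}-f_i).$$
The absolute value is at most $\operatorname{gap}\gamma+\operatorname{var}\gamma\cdot\operatorname{diam}\gamma$. Summing over any decomposition of $Q$ gives
$$|J_N(g,f)|\le\Theta_N. \tag{6}$$

**Sufficiency.** Suppose $\Theta_N\to0$, and let $f$ also be bounded. By stationarity,
$$tJ_N(g,f)=\mathbb E\sum_{0<u\le t}g(Y_{u-})\big(f(Y_u)-f(Y_{u-})\big).$$
Since $|g(Y_{u-})-g(Y_0)|\le L_t$, it follows that
$$\big|\mathbb E\big[g(Y_0)(f(Y_t)-f(Y_0))\big]\big|\le t\Theta_N+\mathbb EL_t^2. \tag{7}$$

By Lemma 8 and stationarity, $\Pi$ is invariant under $\varphi$. Hence $U_th=h\circ\varphi_t$ defines a semigroup of isometries of $L^2(\Pi)$. Letting $N\to\infty$ and using (5) and (7), we obtain
$$\|U_tf-f\|_2\le C^2t,\qquad |\langle g,U_tf-f\rangle|\le C^4t^2.$$
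Bounded Lipschitz functions are dense in $L^2(\Pi)$. So $(U_tf-f)/t\to0$ weakly in $L^2(\Pi)$ as $t\downarrow0$.

For any $h\in L^2(\Pi)$, the function $s\mapsto\langle h,U_sf\rangle$ is Lipschitz. Its right derivative at $s$ is
$$\lim_{t\downarrow0}\langle U_s^*h,(U_tf-f)/t\rangle=0.$$
It is therefore constant, so $U_sf=f$ in $L^2(\Pi)$. Apply this to a countable family of bounded 1-Lipschitz functions that separates points. Lemma 9 gives $\Pi(S)=1$.

**Necessity.** Suppose $\Pi(S)=1$. Let $w_\gamma$ be the probability that $\gamma$ is the sequence of states visited by $X$ during $[0,1]$. The expected number of jumps along $e$ in this interval is $Q(e)$, so $\sum_\gamma w_\gamma n_\gamma=Q$. If $\Delta$ is the diameter of $\{Y_u:0\le u\le1\}$, then
$$\Theta_N\le\mathbb E[\Delta+L_1\Delta]\le(1+\|L_1\|_2)\,\|\Delta\|_2.$$
For every integer $m\ge1$,
$$\Delta\le2\max_{k<m}d(Y_0,Y_{k/m})+2\max_{k<m}\big(L_{(k+1)/m}-L_{k/m}\big).$$
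The first maximum tends to zero in probability by Lemma 8. It is at most $L_1$, whose fourth moment is bounded, so it tends to zero in $L^2$. The second maximum has squared $L^2$ norm at most $m\,\mathbb EL_{1/m}^2$.

By (5), $\limsup_N\|\Delta\|_2\le2C^2/\sqrt m$. Since $m$ is arbitrary, $\Theta_N\to0$.

The last assertion of the theorem follows from (1). ∎

## 5. Proof of Theorem 3

The implication (d)⇒(c) is trivial, and (c)⇒(b) follows from (1).

Assume (b). Apply (6) with $f$ equal to each coordinate function. This gives $\int G\cdot F\,d\Pi^N\to0$ for every Lipschitz vector field $G$. Approximating $F$ uniformly by such fields gives $\int|F|^2d\Pi^N\to0$, which implies (a).

It remains to prove (a)⇒(d). By compactness, (a) implies that $\int\psi\,d\Pi^N\to0$ for every continuous $\psi$ that vanishes on $\{F=0\}$.

**Step 1: finitely many closed walks.** The set
$$\mathcal C=\Big\{b\in[0,\infty)^Z:\sum_zb_zz=0\Big\}$$
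is a pointed rational polyhedral cone. Choose nonzero integer vectors $n^1,\dots,n^m$, one on each extreme ray; the list is empty if $\mathcal C=\{0\}$. For each $j$, fix a closed walk $\gamma_j$ in $\mathbb Z^p$ that starts at $0$ and takes the step $z$ exactly $n_z^j$ times. Let $\ell\ge2$ bound the lengths of these walks. It depends only on $Z$.

Let $b(y)$ be the nearest point of $\mathcal C$ to $\beta(y)=(\beta_z(y))_z$. The map $b$ is continuous and equals $\beta$ on $\{F=0\}$. Hence
$$\int|\beta-b|\,d\Pi^N\to0. \tag{8}$$

Triangulate $\mathcal C$ into simplicial cones spanned by subsets of the $n^j$. The coordinates in these cones agree on common faces. They give continuous functions $\theta_j\ge0$ on $E$ with $b=\sum_j\theta_jn^j$.

Put $u_j(x)=\pi(x)\theta_j(x/N)$ for $x\in\mathcal X_N$, and $u_j=0$ elsewhere on $\mathbb Z^p$.

**Step 2: approximate translation invariance.** We claim that
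$$\|u_j(\cdot-z)-u_j\|_{\ell^1}\to0\qquad\text{whenever }n_z^j\ge1. \tag{9}$$

Fix $T>0$, and let $P$ be the transition kernel of $X^N$ over time $T/N$. Let $G_x$ be the law of $x+\sum_{z'}z'\xi_{z'}$, where the $\xi_{z'}$ are independent Poisson variables with means $T\beta_{z'}(x/N)$. Then
$$\sup_{x\in\mathcal X_N}\|P(x,\cdot)-G_x\|_{\ell^1}\to0.$$
To see this, couple the chain with the walk that has constant rates $N\beta_{z'}(x/N)$. Within any fixed number of steps from $x$, their rates differ by $o(N)$, uniformly in $x$. The number of steps in time $T/N$ is dominated by a Poisson variable of bounded mean. So the coupling fails with probability $o(1)$.

Stationarity and uniform continuity also give
$$\Big\|u_j-\sum_xu_j(x)P(x,\cdot)\Big\|_{\ell^1}\le\mathbb E|\theta_j(Y_{T/N})-\theta_j(Y_0)|\to0.$$
Thus $\|u_j-\sum_xu_j(x)G_x\|_{\ell^1}\to0$.

If $\xi$ is Poisson with mean $r>0$, the $\ell^1$ distance between the laws of $\xi+1$ and $\xi$ is $\mathbb E|\xi/r-1|\le r^{-1/2}$. Therefore
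$$\|G_x(\cdot-z)-G_x\|_{\ell^1}\le\min\big\{2,(T\beta_z(x/N))^{-1/2}\big\}.$$
When $n_z^j\ge1$, we have $\theta_j\le b_z\le\beta_z+|\beta-b|$. Together with (8), this gives
$$\limsup_N\|u_j(\cdot-z)-u_j\|_{\ell^1}\le\sqrt{\|\beta_z\|_\infty/T}.$$
Letting $T\to\infty$ proves (9).

**Step 3: the packing.** Give the translated walk $x+\gamma_j$ the weight $Nu_j(x)$. Call these weights $\tilde w_\gamma$, and let $\tilde Q=\sum_\gamma\tilde w_\gamma n_\gamma$. If $v_{j,i}$ is the position of $\gamma_j$ before its $i$-th step, then
$$\tilde Q(x,x+z)=N\sum_j\ \sum_{i:\text{ step }i\text{ of }\gamma_j\text{ is }z}u_j(x-v_{j,i}).$$
Each $v_{j,i}$ is a sum of at most $\ell$ steps to which (9) applies. So $\tilde Q$ is within $o(N)$, in $\ell^1$, of the flux
$$N\sum_jn_z^ju_j(x)=N\pi(x)b_z(x/N).$$
By (8) and the assumption on the rates, $\|\tilde Q-Q\|_{\ell^1}=o(N)$.

Now multiply each positive weight $\tilde w_\gamma$ by $\min_{e\in\gamma}\min\{1,Q(e)/\tilde Q(e)\}$. The resulting flux $Q'$ satisfies $Q'\le Q$, and
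$$
\sum_e(\tilde Q-Q')(e)\le\ell\sum_\gamma\tilde w_\gamma\sum_en_\gamma(e)\Big(1-\frac{Q(e)}{\tilde Q(e)}\Big)_+
=\ell\sum_e(\tilde Q-Q)_+(e)=o(N).
$$
Hence $\sum_e(Q-Q')(e)=o(N)$. Every walk that keeps a positive weight uses only edges of the chain. Splitting these closed walks into cycles proves (d). ∎

## 6. A displacement inequality, and the proof of Theorem 4

We allow a non-stationary start, which Theorem 5 will need. Let $\nu_u$ be the law of $X_u$, and suppose that $\nu_0/\pi$ lies between two positive constants. By invariance of $\pi$, the density $h_u=\nu_u/\pi$ lies between the same constants for all $u$. Put $Q_u(x,x')=\nu_u(x)q(x,x')$.

Let $(w_c(u))$ be a packing of $Q_u$, with each weight continuous in $u$. Write $R_u$ and $\kappa_u$ for the associated quantities.

Given the path of $X$, mark its jumps independently as follows. A jump along $e$ at time $u$ receives the mark $c$ with probability $w_c(u)n_c(e)/Q_u(e)$, and the mark $*$ with probability $R_u(e)/Q_u(e)$. Let $A_{s,t}$ be the sum of the sizes of the $*$-marked jumps in $(s,t]$.

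**Lemma 10.** *Suppose $\int_s^t\kappa_u\,du<\infty$. For every 1-Lipschitz $f$ there is a random variable $D_f$ with*
$$|f(Y_t)-f(Y_s)|\le A_{s,t}+|D_f|,\qquad \mathbb ED_f^2\le\int_s^t\kappa_u\,du.$$

*Proof.* Let $D_f$ be the sum of the increments of $f(Y)$ over the cycle-marked jumps in $(s,t]$. The first inequality is immediate.

Let $m_c$ be the midpoint of the range of $f\circ\Phi$ on $c$. For $x\in c$, put $\psi(x,c)=f(\Phi x)-m_c$, so that $|\psi(x,c)|\le\frac12\operatorname{diam}c$. Then $D_f=W^+-W^-$, where
$$W^-=\sum\psi(X_{u-},c_u),\qquad W^+=\sum\psi(X_u,c_u).$$
Both sums run over the cycle-marked jumps, and $c_u$ is the mark at time $u$.

Exactly one edge of $c$ leaves each state of $c$. So, in forward time, jumps marked $c$ occur from $x\in c$ at rate $w_c(u)/\nu_u(x)$. The compensator of $W^-$ over $(s,t]$ is therefore
$$B=\int_s^t\sum_{c\ni X_u}\frac{w_c(u)}{\nu_u(X_u)}\,\psi(X_u,c)\,du.$$
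The isometry for compensated jump sums gives
$$\mathbb E(W^--B)^2=\int_s^t\sum_cw_c(u)\sum_{x\in c}\psi(x,c)^2\,du\le\frac14\int_s^t\kappa_u\,du. \tag{10}$$
These sums are absolutely integrable, by Cauchy–Schwarz and the finiteness of the total flux.

Now read the same marked path backwards from time $t$. The reversed chain is Markov. At original time $u$, it jumps from $x$ to $x'$ at rate $Q_u(x',x)/\nu_u(x)$. The marks are still independent given the path.

Exactly one edge of $c$ enters each state of $c$. So reversed jumps marked $c$ also occur from $x\in c$ at rate $w_c(u)/\nu_u(x)$. In reversed time, $W^+$ evaluates $\psi$ at the state before each jump. Its compensator over the whole interval is therefore the same random variable $B$, and (10) also holds for $W^+$.

Since $D_f=(W^+-B)-(W^--B)$, the triangle inequality in $L^2$ finishes the proof. ∎

To pass from test functions to distances, fix a dense sequence $(z_i)$ in $E$. Put $f_i=d(\cdot,z_i)$ and
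$$d_m(y,y')=\max_{i\le m}|f_i(y)-f_i(y')|.$$
The functions $d_m$ are continuous and increase to $d$. Since $A_{s,t}$ does not depend on $f$, Lemma 10 gives
$$d_m(Y_s,Y_t)\le A_{s,t}+D^{(m)},\qquad \mathbb E(D^{(m)})^2\le m\int_s^t\kappa_u\,du, \tag{11}$$
where $D^{(m)}=\max_{i\le m}|D_{f_i}|$.

*Proof of Theorem 4.* Take $\nu_u=\pi$ and a packing that does not depend on time. Then $\mathbb EA_{0,t}=\lambda t$, and Lemma 10 gives (2).

By (11), $\mathbb E\,d_m(Y_0^N,Y_t^N)\le\lambda_Nt+\sqrt{m\kappa_Nt}$. Expectations of nonnegative continuous functions are lower semicontinuous under weak convergence. Letting $N\to\infty$ and then $m\to\infty$ proves (3).

For the last part, write $Q_+\ge Q_-$ for the two fluxes between a pair of states. Give the corresponding 2-cycle the weight $Q_-$. Then $\kappa\le a$. As in [16], use the elementary inequality
$$(Q_+-Q_-)\log\frac{Q_+}{Q_-}\ge\frac{2(Q_+-Q_-)^2}{Q_++Q_-}.$$
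Summing over unordered pairs and applying Cauchy–Schwarz,
$$
\lambda=\sum(Q_+-Q_-)|e|\le\Big(\sum(Q_++Q_-)|e|^2\Big)^{1/2}\Big(\sum\frac{(Q_+-Q_-)^2}{Q_++Q_-}\Big)^{1/2}\le\sqrt{a\sigma/2}.\qquad∎
$$

*Proof of Corollary 6.* Under (FS), $a_N\le C^3/N$.

(a) The Poisson domination of Section 4 and the convergence of $\Pi^N$ imply that the stationary processes are tight, with Lipschitz limit paths. Take a limit $y$; then $y_0\sim\Pi$. By (4), or by (1) and (3), we have $y_t=y_0$ almost surely for each rational $t$. So $y$ is almost surely constant. Since it solves the inclusion, $0\in\mathbf F(y_0)$ almost surely.

(b) Let $M$ be the martingale part of $Y$, so that $\mathbb E|M_1|^2=a_N$. Then
$$F(Y_0)=Y_1-Y_0-M_1-\int_0^1\big(F(Y_s)-F(Y_0)\big)\,ds+O(N^{-1/2}).$$
Applying (2) to each coordinate gives $\mathbb E|Y_s-Y_0|\le p(\sqrt{\kappa_N}+\lambda_N)$ for $s\le1$. Taking expected norms in the display proves the first bound. The 2-cycle packing of Theorem 4 gives the second. ∎

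## 7. Proof of Theorem 5 and Corollary 7

We may pass to a subsequence that attains the lower limit, and assume that the entropies are finite.

We may also assume that $\nu^N/\pi^N$ lies between positive constants, which may depend on $N$. To arrange this, condition $\nu^N$ on a large finite set and then mix it with a small multiple of $\pi^N$. Both the change in total variation and the increase in entropy can be made smaller than $1/N$.

Fix $N$, write $Q=\sum_cw_cn_c$, and put $H_u=\operatorname{Ent}(\nu_u\mid\pi)$. For $e=(x,x')$, write $\nabla_eg=g(x')-g(x)$.

**Step 1: entropy dissipation.** The bounds on $h_u$ and the finiteness of $\sum_e Q(e)$ justify termwise differentiation. Using $\log r\le2(\sqrt r-1)$ and $\sum_eQ(e)\nabla_eh_u=0$, we get
$$
-\dot H_u=-\sum_{x,x'}Q(x,x')\,h_u(x)\log\frac{h_u(x')}{h_u(x)}\ \ge\ \sum_eQ(e)\big(\nabla_e\sqrt{h_u}\big)^2. \tag{12}
$$

**Step 2: a packing of $Q_u$.** Let $\underline h_c=\min_{x\in c}h_u(x)$, and put $w_c(u)=w_c\underline h_c$. This is a packing of $Q_u$. Its remainder on $e=(x,x')$ is
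$$R_u(e)=\sum_{c\ni e}w_c\big(h_u(x)-\underline h_c\big).$$
For a cycle, $\operatorname{diam}c\le\frac12\operatorname{var}c$. By Cauchy–Schwarz,
$$\kappa_u\le\frac{\ell^2}4\sum_cw_c(u)\sum_{e\in c}|e|^2\le\frac{\ell^2\bar a}4. \tag{13}$$

Similarly, the oscillation of $\sqrt{h_u}$ on $c$ is at most half its total variation around $c$. So, for $x\in c$,
$$
\frac{(h_u(x)-\underline h_c)^2}{h_u(x)}\le4\Big(\sqrt{h_u(x)}-\sqrt{\underline h_c}\Big)^2\le\ell\sum_{e\in c}\big(\nabla_e\sqrt{h_u}\big)^2.
$$
Apply Cauchy–Schwarz to the formula for $R_u(e)$, using $\sum_{c\ni e}w_c=Q(e)$. With (12), this gives
$$
\sum_e\frac{R_u(e)^2}{Q_u(e)}\le\sum_cw_c\sum_{x\in c}\frac{(h_u(x)-\underline h_c)^2}{h_u(x)}\le-\ell^2\dot H_u. \tag{14}
$$

**Step 3: the remainder jumps.** The compensator of $A_{s,t}$ is $\int_s^tg_u(X_u)\,du$, where
$$g_u(x)=\frac1{\nu_u(x)}\sum_{x'}R_u(x,x')\,d(\Phi x,\Phi x').$$
The compensated sum has second moment at most $\bar a(t-s)$. By Cauchy–Schwarz,
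$$g_u(x)^2\le\frac{\bar a}{\nu_u(x)}\sum_{x'}\frac{R_u(x,x')^2}{Q_u(x,x')}.$$
Hence (14) gives $\mathbb Eg_u(X_u)^2\le-\ell^2\bar a\dot H_u$. Combining this with (11) and (13),
$$\frac{\|d_m(Y_s,Y_t)\|_2}{\sqrt{t-s}}\le\sqrt{\ell^2\bar a\,(H_s-H_t)}+\sqrt{\bar a}\,\Big(1+\frac{\ell\sqrt m}2\Big).$$

**Step 4: the limit.** Fix $t_0<\dots<t_n$. The entropy differences telescope, and $0\le H_u\le H_0$. The triangle inequality in $\mathbb R^n$ therefore gives
$$
\Big(\sum_i\frac{\mathbb E\,d_m(Y_{t_{i-1}},Y_{t_i})^2}{t_i-t_{i-1}}\Big)^{1/2}\le\sqrt{\ell^2\bar aH_0}+\sqrt{n\bar a}\,\Big(1+\frac{\ell\sqrt m}2\Big).
$$
The last term tends to zero as $N\to\infty$. Letting $N\to\infty$ and then $m\to\infty$ yields
$$\mathbb E\sum_i\frac{d(y_{t_{i-1}},y_{t_i})^2}{t_i-t_{i-1}}\le\liminf_N\ell_N^2\bar a_N\operatorname{Ent}(\nu^N\mid\pi^N).$$

If $y$ is deterministic, take the supremum over partitions. If $y$ is continuous, note that the sum increases under refinement, by the triangle inequality and Cauchy–Schwarz. Along the partitions of $[0,k]$ with mesh $2^{-k}$, it therefore increases to $\mathcal K(y)$. Monotone convergence finishes the proof. ∎

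*Proof of Corollary 7.* Assume $I(y)<\infty$. By a diagonal argument, choose $\delta_N\to0$ with
$$\limsup_N\Big(-\frac1N\log\Pi^N(B(y,\delta_N))\Big)\le I(y).$$
Let $\nu^N$ be $\pi^N$ conditioned on $\Phi_N\in B(y,\delta_N)$. Its relative entropy is $-\log\Pi^N(B(y,\delta_N))$.

Hypothesis (H) applies to every sequence $y_N\in E^N\cap B(y,\delta_N)$, so it holds uniformly over these sets. Thus, starting from $\nu^N$, we have $Y_t^N\to\varphi_ty$ in probability for each $t$. Since $\bar a_N\le C^3/N$, Theorem 5 gives the energy bound.

Let $\mathcal K<\infty$ be the energy of this trajectory, and $\mathcal K_s$ its energy on $[0,s]$. Then $\mathcal K_s\uparrow\mathcal K$. For each fixed $t$,
$$d(\varphi_sy,\varphi_{s+t}y)^2\le t\,(\mathcal K-\mathcal K_s)\to0\qquad(s\to\infty).$$
If $\varphi_{s_n}y\to z$ with $s_n\to\infty$, the continuity of $\varphi_t$ gives $\varphi_tz=z$. So $z\in S$. The last assertion follows by compactness. ∎

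## 8. Sharpness and an application

All three counterexamples below satisfy (FS).

### 8.1 The thresholds $o(N)$ and the constant in (4)

Let $E=\mathbb R/\mathbb Z$, $\mathcal X_N=\mathbb Z/N\mathbb Z$ and $\Phi_N(i)=i/N$. The chain jumps by $+1$ at rate $N(b+1)$ and by $-1$ at rate $Nb$, where $b>0$. Then (H) holds with $\varphi_ty=y+t$, so $S$ is empty.

The flux is a weighted sum of 2-cycles and one cycle of length $N$. Also,
$$a_N=(2b+1)/N,\qquad \sigma_N=N\log(1+1/b).$$
So $o(N)$ cannot be replaced by $O(N)$, either for cycle length or for entropy production.

The relative entropy between the forward and reversed paths on $[0,t]$ is $t\sigma_N$, so $\Sigma_N(t)=O(N)$. Chernoff's bound makes $\varepsilon_N(t,\delta)$ exponentially small in $N$. Hence $o(r_N)$ cannot be replaced by $O(r_N)$ in Theorem 1.

For $t\le1/2$, the left side of (4) equals $t$. The right side is $t\sqrt{(b+\frac12)\log(1+1/b)}$, which tends to $t$ as $b\to\infty$. So the constant in (4) is optimal.

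### 8.2 Without (H), the threshold is $\sqrt N$

This example is modelled on Taylor dispersion in a shear flow. Put $n=\lfloor\sqrt N\rfloor\ge2$, and let
$$\mathcal X_N=(\mathbb Z/N\mathbb Z)\times(\mathbb Z/2n\mathbb Z),\qquad \Phi_N(i,j)=i/N\in\mathbb R/\mathbb Z.$$
The coordinate $j$ jumps by $\pm1$, each at rate $N$. The coordinate $i$ jumps at rate $N$, by $+1$ if $0\le j<n$ and by $-1$ otherwise. The uniform law is invariant, and every edge of the chain has the same flux $\phi$.

From each $(i,j)$ with $0\le j<n$, draw the rectangle that goes $n$ steps right, $n$ up, $n$ left and $n$ down. Give it weight $\phi/n$. Each horizontal edge lies in exactly $n$ rectangles. Each vertical edge lies in at most $n$, and in as many as its reverse does.

The remainder is therefore a weighted sum of 2-cycles. So the whole flux is carried by cycles of length at most $4\sqrt N$.

By Donsker's theorem, $j/n$ converges to a Brownian motion $B$ on $\mathbb R/2\mathbb Z$. Let $v=1$ on $[0,1)$ and $v=-1$ on $[1,2)$. The martingale part of the horizontal displacement vanishes in the limit, and $B$ spends zero time at the discontinuities of $v$. The stationary limit is thus
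$$y_t=y_0+\int_0^tv(B_u)\,du.$$
It has speed one almost everywhere. Hence cycles of length $O(\sqrt N)$ do not force stationary fluid paths to be constant, whereas cycles of length $o(\sqrt N)$ do, by (1) and (3).

### 8.3 The mass condition in Corollary 7

Let $k_N$ be integers tending to infinity arbitrarily slowly. On $\{0,\dots,Nk_N\}$, take the birth–death chain with upward rate $N$ and downward rate $2N$. It is reversible, and $\min\pi^N\ge2^{-Nk_N-1}$. Map it onto a spiral in the closed unit disc by
$$\Phi_N(j)=\frac{j}{Nk_N}\,e^{-\mathrm ij/N}.$$
These maps are injective, and their images become dense in the disc.

Suppose $\Phi_N(j_N)\to z$. If $z\ne0$, then $j_N/N\to\infty$, and the law of large numbers gives $(X_t^N-j_N)/N\to-t$. Reflection at the upper end is negligible because the drift points away from it. If $z=0$, then $|Y_t^N|\le|Y_0^N|+O_{\mathbb P}(1/k_N)\to0$.

So (H) holds with $\varphi_tz=e^{\mathrm it}z$. The origin is the unique stationary point, and no other trajectory approaches it. Thus the lower bound $e^{-O(N)}$ on the masses of balls cannot be weakened to $e^{-O(Nk_N)}$, even for reversible chains.

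### 8.4 Crowd dynamics with arbitrary routing

Let $N$ individuals occupy $p$ sites. One individual moves from $i$ to $j\ne i$ at total rate $r_i^N(x_i)P_{ij}$. Here $P$ is any irreducible stochastic matrix, with invariant law $\theta$. We assume $r_i^N(0)=0$ and $0<r_i^N(k)\le CN$ for $k\ge1$. The classical product formula is
$$\pi^N(x)\propto\prod_i\frac{\theta_i^{x_i}}{r_i^N(1)\cdots r_i^N(x_i)}.$$
For each configuration $m$ of $N-1$ individuals, it gives
$$Q^N(m+\mathbf e_i,m+\mathbf e_j)=c_N(m)\,\theta_iP_{ij},$$
where $c_N(m)$ does not depend on $i$ or $j$.

The flow $\theta_iP_{ij}$ is balanced on $p$ sites, so it is a weighted sum of cycles of length at most $p$. The same is then true of $Q^N$. The cycle conditions of Theorems 2, 4 and 5 therefore hold for arbitrary routing and arbitrarily irregular rates. They hold even with one-way streets, for which $\sigma_N=\infty$.

The crowd model of [11] has $r_i^N(k)=k(1-s/N)^{k-1}$, and was treated there for reversible routing. For any irreducible $P$, Kurtz's theorem gives (H) with the equation
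$$\dot y_i=-y_ie^{-sy_i}+\sum_jy_je^{-sy_j}P_{ji}.$$
The stationary weights are proportional to
$$\frac{N!}{\prod_ix_i!}\prod_i\theta_i^{x_i}\,(1-s/N)^{-x_i(x_i-1)/2}.$$
These weights lie between $e^{-O(N)}$ and $e^{O(N)}$, and there are polynomially many states. Hence $I$ is finite on the simplex. By Corollary 7, every solution approaches the set of equilibria.
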